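\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\sM}{\mathsf M}
\newcommand{\sK}{\mathsf K}
\newcommand{\fe}{\mathfrak e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
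\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Hierarchical DG model at all temperatures]{Hierarchical integer-valued Gaussian and\\ Coulomb gas models at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random fields with law proportional to $\ee^{\frac12\beta(\phi,\Delta_n\phi)}\prod_x\nu(\dd\phi_x)$, where $\Delta_n$ is a hierarchical Laplacian and $\nu$ is a $1$-periodic measure. Examples are the integer-valued Gaussian (DG) model, the sine-Gordon model and the hard-core Coulomb gas. Biskup and Huang found the sharp asymptotics of the covariance and of the fractional charge correlation for $\beta$ up to slightly above the critical value $\bc$, assuming that the Fourier coefficients of $\nu$ are strictly positive and have bounded ratios. We prove these asymptotics for every $\beta>0$ and every charge $\alpha\in(0,1/2)$, and we show that the covariance scale and the charge exponent are positive and analytic on $(\bc,\infty)$. We also determine the asymptotics for an arbitrary $\nu$: at each $\beta$ there are finitely many universality classes, and the class of the DG model is open and dense. The proofs rest on a classification of all fixed points of the renormalization group map.
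\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The model and assumptions}
This paper concerns hierarchical random fields whose values are modulated by a periodic measure. Fix an integer $b\ge2$ and let $\Lambda_n:=\{0,\dots,b-1\}^n$. For $b=L^2$ this set encodes a box of side $L^n$ in $\Z^2$. Let $k(x,y)$ be the least $k\ge0$ such that $x_i=y_i$ for all $i\le n-k$. The hierarchical distance of distinct $x$ and $y$ is $d(x,y):=b^{k(x,y)/2}$, so that $\diam(\Lambda_n)=b^{n/2}$. Given positive numbers $\sigma_0^2,\dots,\sigma_n^2$, define the hierarchical Laplacian through its Green function,
\begin{equation}\label{E:green}
(-\Delta_n)^{-1}(x,y):=\sum_{j=k(x,y)}^n\sigma_j^2 .
\end{equation}
By \cite[Lemma~3.1]{BH}, this is the operator used by Biskup and Huang. For $\beta>0$ and a $1$-periodic Borel measure $\nu$ on $\R$, normalized by $\nu([0,1))=1$, we write $\langle-\rangle_{n,\beta}$ for the expectation under
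\begin{equation}\label{E:model}
P_{n,\beta}(\dd\phi):=\frac1{Z_n(\beta)}\,\ee^{\frac12\beta(\phi,\Delta_n\phi)}\prod_{x\in\Lambda_n}\nu(\dd\phi_x).
\end{equation}
Lebesgue measure gives the Gaussian Free Field (GFF) and the counting measure on $\Z$ gives the DG model. Densities proportional to $\ee^{c\cos(2\pi z)}$ with $c>0$, and to $1+c\cos(2\pi z)$ with $0<c\le1$, give the sine-Gordon model and the hard-core Coulomb gas. The critical inverse temperature is
\[
\bc:=\frac{2\pi^2}{\log b}.
\]

The following condition is in force throughout the paper.

\begin{assumption}\label{A:1}
The numbers $\sigma_k^2$, which may depend on $n$, are bounded away from zero and infinity, and
\[
\lim_{m\to\infty}\,\sup_{n\ge2m}\,\sum_{k=m}^{n-m}|\sigma_k^2-1|=0.
\]
\end{assumption}

Call a continuous function $f$ on $\T:=\R/\Z$ \emph{unimodal} if, for each $c\in\R$, the function $f-c$ changes sign at most twice around $\T$. Our first two theorems use the next condition when $\beta\ge\bc$. The third theorem describes what happens without it.

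\begin{assumption}\label{A:2}
At least one of the following holds:
\begin{enumerate}
\item[(a)] the Fourier coefficients of $\nu$ are non-negative, and $\nu$ is not $1/p$-periodic for any integer $p\ge2$;
\item[(b)] $\nu$ has a non-constant unimodal density.
\end{enumerate}
\end{assumption}

Both assumptions are weaker than their counterparts in \cite{BH}. Condition (a) covers all the examples above except the GFF. This includes the hard-core gas, which was left open in \cite{BH}. Condition (b) requires no reflection symmetry.

\subsection{Covariance structure}
Introduce the constants
\begin{equation}\label{E:A}
A^2:=\frac{b^3-1}{(b-1)^2(b+1)^3}\qquad\text{and}\qquad \bar c:=\frac{8\pi^2}{\bc^2}\,\frac{b(b+1)}{b-1}\,A^2 .
\end{equation}

\begin{theorem}[Covariance structure]\label{T:cov}
For each $b\ge2$ there is a continuous, strictly decreasing function $\sigma^2\colon(0,\infty)\to(0,\infty)$ with the following properties. It equals $1/\beta$ for $\beta\le\bc$, and it is real-analytic and smaller than $1/\beta$ for $\beta>\bc$. Let $\beta>0$ be arbitrary and, if $\beta\ge\bc$, suppose Assumption~\ref{A:2}. Then, with $k:=k(x,y)$,
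\begin{equation}\label{E:cov}
\langle\phi_x\phi_y\rangle_{n,\beta}=\sigma^2(\beta)(n-k)-1_{\{\beta=\bc\}}\,\bar c\,\log\frac{n+1}{k+1}+O(1),
\end{equation}
where $O(1)$ is bounded uniformly in $n\ge1$ and $x,y\in\Lambda_n$.
\end{theorem}

Note that $n-k=\log_{b^{1/2}}(\diam(\Lambda_n)/d(x,y))$ for $x\ne y$. Formula \eqref{E:cov} was proved in \cite[Theorem~1.3]{BH} for $1/\beta>1/\bc-\epsilon$ with a small $\epsilon>0$. That result also requires extra decay of $\sigma_k^2-1$ when $\beta\ge\bc$, exponential if $\beta>\bc$. Theorem~\ref{T:cov} shows that the field stays logarithmically correlated however low the temperature is, and that $\bc$ is the only singularity of $\sigma^2$. The function $\sigma^2$ is given by \eqref{E:sigma}.

\subsection{Fractional charge asymptotic}
For $0<\alpha<1/2$ set
\begin{equation}\label{E:tau}
\tau(\alpha):=2(b-1)A^2\biggl[\frac{b-1}{b^{1+2\alpha}-1}+\frac{b-1}{b^{1-2\alpha}-1}-2\biggr].
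\end{equation}

\begin{theorem}[Fractional charge asymptotic]\label{T:frac}
For each $b\ge2$ there is a continuous function $\kappa\colon(0,1/2)\times(0,\infty)\to(0,\infty)$ with the following properties. It equals $4\bc\alpha^2/\beta$ for $\beta\le\bc$, and it is real-analytic and smaller than $4\bc\alpha^2/\beta$ for $\beta>\bc$. Let $\alpha\in(0,1/2)$ and $\beta>0$ be arbitrary and, if $\beta\ge\bc$, suppose Assumption~\ref{A:2}. Then there are numbers $C_n$, bounded away from zero and infinity, such that for $x\ne y$
\begin{equation}\label{E:frac}
\bigl\langle\ee^{2\pi\ii\alpha(\phi_x-\phi_y)}\bigr\rangle_{n,\beta}=\bigl[C_n+o(1)\bigr]\,d(x,y)^{-\kappa(\alpha,\beta)}\,[\log d(x,y)]^{1_{\{\beta=\bc\}}\tau(\alpha)},
\end{equation}
where $o(1)\to0$ as $\min\{d(x,y),\diam(\Lambda_n)/d(x,y)\}\to\infty$.
\end{theorem}

In \cite[Theorem~1.4]{BH} the supercritical part of \eqref{E:frac} holds in a window above $\bc$ whose length depends on $\alpha$. The bounds $0<\kappa<4\bc\alpha^2/\beta$ say that fractional charges are screened at every $\beta>\bc$, but never completely.

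\subsection{General periodic measures}
Some condition on $\nu$ is needed above, since a $1/p$-periodic measure becomes critical only at $p^2\bc$. Rescaling by $p$ turns \eqref{E:cov} and \eqref{E:frac} into
\begin{align}
\langle\phi_x\phi_y\rangle_{n,\beta}&=\frac1{p^2}\Bigl[\sigma^2(\beta/p^2)(n-k)-1_{\{\beta=p^2\bc\}}\,\bar c\,\log\frac{n+1}{k+1}\Bigr]+O(1),\label{E:covp}\\
\bigl\langle\ee^{2\pi\ii\alpha(\phi_x-\phi_y)}\bigr\rangle_{n,\beta}&=\bigl[C_n+o(1)\bigr]\,d(x,y)^{-\kappa(\alpha/p,\beta/p^2)}\,[\log d(x,y)]^{1_{\{\beta=p^2\bc\}}\tau(\alpha/p)}.\label{E:fracp}
\end{align}
For $p^2>\beta/\bc$ the right-hand sides do not depend on $p$ and are those of the GFF. We label this case by $p=\infty$. The next theorem says that no other behavior is possible.

\begin{theorem}[Universality classes]\label{T:gen}
Let $\beta>0$ and suppose that the numbers $\sigma_k^2$ do not depend on $n$.
\begin{enumerate}
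\item For every $\nu$ there is $p=p(\nu)$, equal to $\infty$ or to a positive integer with $p^2\le\beta/\bc$, such that \eqref{E:covp} holds and \eqref{E:fracp} holds for all $\alpha\in(0,1/2)$. Each such value of $p$ occurs.
\end{enumerate}
If $\beta\ge\bc$, then moreover:
\begin{enumerate}
\setcounter{enumi}{1}
\item The formulas \eqref{E:cov} and \eqref{E:frac}, the latter for all $\alpha$, both hold if and only if $p(\nu)=1$.
\item The set $\{\nu\colon p(\nu)=1\}$ is open and dense in the weak topology. If $f$ is unimodal and not $\nu$-a.e.\ constant, then the normalization of $\ee^{sf}\nu$ lies in this set for all $s\in\R$ with at most one exception.
\item There is $\nu$ with a smooth, positive, even density of minimal period $1$ for which $p(\nu)\ne1$.
\end{enumerate}
\end{theorem}

As in \cite{BH}, we do not treat the endpoint $\alpha=1/2$, and we do not claim that the error terms are uniform in $\alpha$ or $\beta$.

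\subsection{Summary and main ideas}
One renormalization step raises a positive function on $\T$ to the power $b$ and then applies the heat kernel. Far above $\bc$ this map has no small parameter, and we use three structural properties in place of an expansion.

First, the map preserves log-concavity of the sequence of Fourier coefficients. On such sequences, and in the variables given by logarithms of ratios of consecutive terms, its derivative is a \emph{positive recurrent Markov kernel} (Lemma~\ref{L:kernel}). The difference of two fixed points is then a bounded, odd, harmonic function, so it vanishes. The same kernel gives linear stability.

Second, the heat kernel does not increase the number of sign changes. This lets us squeeze an arbitrary fixed point, after a shift and a rescaling, between two log-concave orbits. It also shows that two measures with a unimodal ratio cannot both be exceptional.

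Third, the observable $\ee^{2\pi\ii\alpha z}$ winds monotonically around the origin, and renormalization preserves this property (Lemma~\ref{L:cone}). This rules out cancellations in the fractional charge correlation for every $\nu$.

\subsection{Outline}
Section~\ref{S:2} discusses earlier work. Section~\ref{S:3} sets up the renormalization group flow and states our two theorems about it. Sections~\ref{S:4} and~\ref{S:5} deduce Theorems~\ref{T:cov}--\ref{T:gen} from them. The fixed points are classified in Section~\ref{S:6} and the convergence of the flow is proved in Section~\ref{S:7}.

\section{Connections and references}\label{S:2}

\subsection{Hierarchical Coulomb gases}
When $\nu$ has non-negative Fourier coefficients, \eqref{E:model} is dual to a Coulomb gas. The transition at $\bc$ is then the hierarchical analogue of the one established on $\Z^2$ by Fr\"ohlich and Spencer \cite{FS}. Benfatto, Gallavotti and Nicol\`o \cite{BGN} studied the dipole phase of the hierarchical gas. Marchetti and Perez \cite{MP} and Benfatto and Renn \cite{BR} constructed a non-trivial fixed point for $\beta$ slightly above $\bc$.

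Guidi and Marchetti \cite{GM} treated all temperatures for the parabolic equation that arises in the limit $b\downarrow1$. There the fixed points solve an ordinary differential equation. Theorem~\ref{T:fixed} gives the corresponding list of fixed points for integer $b\ge2$, where the equation is non-local.

The closest work is that of Biskup and Huang \cite{BH,BH0}. From it we take the Markov chain representation, the martingale computation of Lemma~\ref{L:mart}, formula \eqref{E:sigma}, and the two-mode expansion at $\bc$ that produces the constants \eqref{E:A} and \eqref{E:tau}. We include derivations because our hypotheses are weaker.

\subsection{Sources of the methods}
The renormalization map is also the tree recursion of the Villain model; see Pemantle and Steif \cite{PS} for circle-valued spins on trees. The Lyapunov function in Lemma~\ref{L:lyap} is that of Boyd's power method \cite{Boyd}. The positivity of the kernel in Lemma~\ref{L:kernel} is a discrete form of Efron's monotonicity theorem \cite{Efron}. Strong log-concavity was used for a different tree recursion by Lammers and Toninelli \cite{LT}.

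Counting sign changes under the heat flow goes back to Sturm; see P\'olya \cite{Polya} and Angenent \cite{Ang}. The reflection argument in Lemma~\ref{L:shape} follows Chen and Matano \cite{CM}, and Lemma~\ref{L:trans} is in the spirit of Henry's transversality theorem \cite{Henry}. The comparison of modes in Lemma~\ref{L:dich} is a discrete version of a lemma of Merle and Zaag \cite{MZ}. Invariant cones for complex operators were developed by Rugh \cite{Rugh}.

\section{Renormalization group flow}\label{S:3}

\subsection{Representation as a tree-indexed Markov chain}
Set
\[
t:=1/\beta,\qquad t_k:=\sigma_k^2/\beta,\qquad \theta:=\ee^{-2\pi^2t},\qquad\theta_k:=\ee^{-2\pi^2t_k}.
\]
Then $b\theta^{p^2}-1$ has the sign of $\beta-p^2\bc$. Write $e_r(z):=\ee^{2\pi\ii rz}$ for $r\in\R$. Integrals without limits and $L^r$-norms are taken over one period, and $\hat f(q):=\int f\bar e_q$. Let $\gamma_s$ be the density of $\mathcal N(0,s)$ and let $H_s$ denote convolution with $\gamma_s$, so that $H_te_r=\theta^{r^2}e_r$. The \emph{flow} started from $\nu$ is
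\begin{equation}\label{E:flow}
g_0:=H_{t_0}\nu,\qquad g_k:=R_{t_k}g_{k-1},\qquad\text{where}\quad R_sg:=\frac{H_s(g^b)}{\int g^b}.
\end{equation}
We abbreviate $R:=R_t$. Up to a constant factor, $g_k$ is the function $\ee^{-v_k}$ of \cite{BH}.

Fix $t_->0$ smaller than $t$ and all $t_k$. Every $g_k$ lies in
\[
\KK:=\{H_{t_-}\mu\colon\mu\text{ is a probability measure on }\T\}.
\]
This set is compact in each $C^j(\T)$, and its elements are real-analytic and uniformly positive. Note also that $H_s$ is injective on periodic measures and $R_s$ is injective on probability densities.

By \eqref{E:green}, the Gaussian field with covariance $(-\beta\Delta_n)^{-1}$ is a branching random walk on the $b$-ary tree with leaves $\Lambda_n$, with steps of variance $t_k$ at height $k$. Its joint density is a product over the edges. Replace Lebesgue measure by $\nu$ at the leaves and integrate from the leaves towards the root. This exhibits $P_{n,\beta}$ as the law at the leaves of a tree-indexed Markov chain; see \cite[Section~3.1]{BH}. Along one branch the chain is $\phi_{n+1}:=0,\phi_n,\dots,\phi_0$, with
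\begin{equation}\label{E:chain}
P(\phi_k\in\dd z'\,|\,\phi_{k+1}=z)=\frac{\gamma_{t_k}(z'-z)}{g_k(z)}\,\nu_k(\dd z').
\end{equation}
Here $\nu_0:=\nu$, and $\nu_k$ has density $g_{k-1}^b/\int g_{k-1}^b$ for $k\ge1$. Let $\FF_k:=\sigma(\phi_k,\dots,\phi_{n+1})$. The branches leading to $x$ and $y$ agree down to height $k(x,y)$ and then continue independently. Hence
\begin{equation}\label{E:two}
\bigl\langle f(\phi_x)\overline{f(\phi_y)}\bigr\rangle_{n,\beta}=E\bigl|E\bigl(f(\phi_0)\,\big|\,\FF_{k(x,y)}\bigr)\bigr|^2 .
\end{equation}

\subsection{Results for renormalization group iterations}
A \emph{fixed point} is a positive continuous function $g$ on $\T$ with $Rg=g$. To a fixed point we associate
\begin{equation}\label{E:T}
w:=\frac{g^{b-1}}{\int g^b},\qquad Th:=H_t(wh),\qquad\langle h,\tilde h\rangle_w:=\int h\,\overline{\tilde h}\,w .
\end{equation}
The operator $T$ is compact, self-adjoint and positive definite on $L^2(w)$. It satisfies $Tg=g$ and $bTg'=g'$.

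\begin{theorem}[Fixed points]\label{T:fixed}
For each $\beta>\bc$ there is an even fixed point $G_\beta$ with strictly positive Fourier coefficients, such that the following hold.
\begin{enumerate}
\item For every $\beta>0$, the fixed points are the constant $1$ and the translates of $z\mapsto G_{\beta/p^2}(pz)$ for positive integers $p$ with $p^2<\beta/\bc$.
\item If $g$ is a non-constant fixed point, the kernel of $bT-1$ is spanned by $g'$. If $g=G_\beta$, then $bT$ has norm less than one on the orthogonal complement of $\{g,g'\}$ in $L^2(w)$.
\item The map $\beta\mapsto G_\beta\in C^2(\T)$ is real-analytic on $(\bc,\infty)$, and $G_\beta\to1$ as $\beta\downarrow\bc$.
\end{enumerate}
\end{theorem}

We set $G_\beta:=1$ for $\beta\le\bc$. To describe the flow we need notation for error terms. Quantities indexed by $k\le n$ may depend on $n$, while constants do not. We write $o(1)$ for a bounded array that tends to zero as $\min\{k,n-k\}\to\infty$. We write $\fe_k$ for any \emph{negligible} array, meaning a bounded one with
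\[
\lim_{m\to\infty}\sup_{n\ge2m}\sum_{k=m}^{n-m}|\fe_k|=0 .
\]
Thus $t_k=t+\fe_k$ and $\sum_{k\le n}|\fe_k|=O(1)$. We also put $\epsilon_k:=(1+k)^{-1/2}$, so that $\epsilon_k^3$ is negligible.

The following fact will be used often. If $x_k\ge0$ is bounded, $\varrho<1$, $c\ge0$ and $j\ge1$, then
\begin{equation}\label{E:iter}
x_{k+1}\le\bigl(\varrho+o(1)\bigr)x_k+c\,\epsilon_k^j+\fe_k\quad\Longrightarrow\quad x_k\le O(c\,\epsilon_k^j)+\fe_k .
\end{equation}
The same holds with $x_k$ and $x_{k+1}$ interchanged on the left. Indeed, $\varrho+o(1)$ can be replaced by a constant less than one at the cost of changing $\fe_k$ near $k=0$ and $k=n$. One then iterates, noting that convolution with a geometric sequence preserves negligibility.

\begin{definition}\label{D:index}
Let errors in functions be measured in $C^2(\T)$. The flow has \emph{index $p$} in the following cases.
\begin{enumerate}
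\item[(i)] Either $p^2<\beta/\bc$ and $g:=G_{\beta/p^2}(p\,\cdot)$, or $p=\infty$ and $g:=1$; and there are $z_k\in\R$ with
\begin{equation}\label{E:noncrit}
g_k(\cdot+z_k)=g+\fe_k,\qquad z_{k+1}-z_k=\fe_k .
\end{equation}
\item[(ii)] (\emph{Marginal case}.) Here $p^2=\beta/\bc$, and $\lambda_k:=\hat g_k(p)$ satisfies
\begin{equation}\label{E:marg}
g_k=1+2\Re(\lambda_ke_p)+O(\epsilon_k^2)+\fe_k,\qquad\lambda_k=O(\epsilon_k),\qquad\lambda_{k+1}-\lambda_k=\fe_k,
\end{equation}
and, for some $\xi_k=o(1)$,
\begin{equation}\label{E:marg2}
|\lambda_k|^2=\frac{A^2}{k+1}+\xi_k-\xi_{k+1}+\fe_k .
\end{equation}
In this case we set $g:=1$ and $z_k:=0$.
\end{enumerate}
\end{definition}

A flow has at most one index. When the $\sigma_k^2$ do not depend on $n$ we call $\{\sigma_k^2\}_{k\ge0}$ a \emph{profile}. Assumption~\ref{A:1} then reads $\sum_k|\sigma_k^2-1|<\infty$, and the flow is a single infinite sequence.

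\begin{theorem}[Global flow]\label{T:flow}
The following hold.
\begin{enumerate}
\item If $\beta<\bc$, the flow has index $\infty$ for every $\nu$.
\item If $\beta\ge\bc$ and Assumption~\ref{A:2} holds, the flow has index $1$.
\item For a profile, the flow has an index $p(\nu)$ for every $\beta$ and every $\nu$. If $\beta\ge\bc$, this index satisfies parts (3) and (4) of Theorem~\ref{T:gen}.
\end{enumerate}
\end{theorem}

\section{Asymptotic covariance structure}\label{S:4}

\subsection{Two lemmas on the Markov chain}
Put $U_k:=(g_k'/g_k)(\phi_{k+1})$ and $V_k:=(g_k''/g_k)(\phi_{k+1})$. These variables are uniformly bounded because $g_k\in\KK$. The first lemma is \cite[Proposition~4.1 and Lemma~4.6]{BH}, stated for general $\nu$.

\begin{lemma}\label{L:mart}
For every $\nu$ and $\beta$, with $k:=k(x,y)$,
\[
\langle\phi_x\phi_y\rangle_{n,\beta}=t(n-k)-t^2\,\frac{b(b+1)}{b-1}\sum_{j=k}^nE(U_j^2)+O(1).
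\]
\end{lemma}

\begin{proof}
Let $\zeta_j:=\phi_j-\phi_{j+1}$ and write $E_j:=E(\,\cdot\,|\FF_{j+1})$. Differentiating the Gaussian kernel in $g_j=H_{t_j}\nu_j$ gives
\[
E_j\zeta_j=t_jU_j,\qquad E_j\zeta_j^2=t_j+t_j^2V_j .
\]
For $j\ge1$ we may instead put one or both derivatives on the density of $\nu_j$. This gives
\begin{equation}\label{E:ids}
bE_jU_{j-1}=U_j,\qquad bE_j(\zeta_jU_{j-1})=t_jV_j,\qquad E_j\bigl(bV_{j-1}+b(b-1)U_{j-1}^2\bigr)=V_j .
\end{equation}
Define $s_0:=0$ and $s_{j+1}:=t_j+s_j/b$, and set $U_{-1}:=0$. Then $M_j:=\phi_j+s_jU_{j-1}$ equals $E(\phi_0|\FF_j)$, and
\begin{equation}\label{E:incr}
E(M_j-M_{j+1})^2=t_j+\Bigl(t_j^2+\frac{2s_jt_j}b\Bigr)EV_j+s_j^2EU_{j-1}^2-s_{j+1}^2EU_j^2 .
\end{equation}
By \eqref{E:two}, the covariance is the sum of \eqref{E:incr} over $k\le j\le n$, plus $M_{n+1}^2=O(1)$. The last two terms telescope. By \eqref{E:iter} we have $s_j=tb/(b-1)+\fe_j$, so the coefficient of $EV_j$ is $t^2\frac{b+1}{b-1}+\fe_j$. Finally, summing the last identity in \eqref{E:ids} gives $\sum_{j=k}^nEV_j=-b\sum_{j=k}^nEU_j^2+O(1)$.
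\end{proof}

For a fixed point $g$, let $\mu_g$ be the probability measure on $\T$ with density proportional to $g^{b+1}$.

\begin{lemma}\label{L:mix}
Suppose that the flow has an index, and let $g$ and $z_k$ be as in Definition~\ref{D:index}. The total variation distance between $\mu_g$ and the law of $\phi_{k+1}-z_k$ modulo $1$ is $\fe_k$ in case (i) and $O(\epsilon_k)+\fe_k$ in case (ii).
\end{lemma}

\begin{proof}
Consider the Markov kernel on $\T$ whose density at $z'$, given $z$, is proportional to $\sum_{j\in\Z}\gamma_t(z'-z+j)g(z')^b$. It is reversible with respect to $\mu_g$. Its density is bounded below, so it contracts total variation by a factor $\varrho<1$. By \eqref{E:chain}, the kernel taking $\phi_{k+1}-z_k$ to $\phi_k-z_{k-1}$ differs from it by $\fe_k$ in case (i) and by $O(\epsilon_k)+\fe_k$ in case (ii). Now apply \eqref{E:iter}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:cov}}
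Define
\begin{equation}\label{E:sigma}
\sigma^2(\beta):=\frac1\beta-\frac1{\beta^2}\,\frac{b(b+1)}{b-1}\int(G_\beta'/G_\beta)^2\,\dd\mu_{G_\beta}.
\end{equation}

\begin{proposition}\label{P:cov}
If the flow has index $p$, then \eqref{E:covp} holds.
\end{proposition}

\begin{proof}
In case (i), Lemma~\ref{L:mix} gives $EU_j^2=\int(g'/g)^2\dd\mu_g+\fe_j$. For $p<\infty$ the integral is $p^2$ times the one in \eqref{E:sigma} at $\beta/p^2$, and for $p=\infty$ it is zero.

In case (ii), \eqref{E:marg} gives $(g_j'/g_j)^2=[4\pi p\Im(\lambda_je_p)]^2+\fe_j$ uniformly on $\T$. Hence $EU_j^2=8\pi^2p^2|\lambda_j|^2+\fe_j$ by Lemma~\ref{L:mix}. By \eqref{E:marg2}, $\sum_{j=k}^n|\lambda_j|^2=A^2\log\frac{n+1}{k+1}+O(1)$.

In both cases the claim now follows from Lemma~\ref{L:mart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cov}]
Formula \eqref{E:cov} follows from Theorem~\ref{T:flow} and Proposition~\ref{P:cov}. Continuity, analyticity and the comparison with $1/\beta$ follow from \eqref{E:sigma} and Theorem~\ref{T:fixed}.

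For positivity, repeat the computation \eqref{E:ids}--\eqref{E:incr} with $t_j=t$, $g_j=G_\beta$ and $s_j=s:=tb/(b-1)$, for the chain started from $\mu_{G_\beta}$. This chain is stationary modulo $1$, and we get
\[
\sigma^2(\beta)=E(\zeta_j+sU_{j-1}-sU_j)^2.
\]
This is positive because $\zeta_j$ is unbounded while $U_{j-1}$ and $U_j$ are bounded.

For the DG model, $\beta\mapsto\langle\phi_x^2\rangle_{n,\beta}$ is non-increasing \cite{FP,RS}. By \eqref{E:cov}, so is $\sigma^2$. On $(\bc,\infty)$ the function $\sigma^2$ is analytic and positive and tends to zero, so it is strictly decreasing.
\end{proof}

\section{Fractional charge asymptotic}\label{S:5}

\subsection{An invariant cone}
Call a function $h$ on $\R$ \emph{$\alpha$-twisted} if $h(z+1)=\ee^{2\pi\ii\alpha}h(z)$. By \eqref{E:chain} and \eqref{E:two}, if $k(x,y)=k+1$ then
\begin{equation}\label{E:h}
\bigl\langle\ee^{2\pi\ii\alpha(\phi_x-\phi_y)}\bigr\rangle_{n,\beta}=E\bigl|(h_k/g_k)(\phi_{k+1})\bigr|^2,
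\end{equation}
where the $\alpha$-twisted functions $h_k$ are defined by
\[
h_0:=H_{t_0}(e_\alpha\nu),\qquad h_{k+1}:=H_{t_{k+1}}(w_kh_k),\qquad w_k:=\frac{g_k^{b-1}}{\int g_k^b}.
\]
Fix $\alpha\in(0,1/2)$. Let $\CC$ be the set of continuous $\alpha$-twisted functions $h\not\equiv0$ such that
\[
\Im\bigl(\overline{h(z)}\,h(z')\bigr)\ge0\qquad\text{whenever }z\le z'\le z+1 .
\]
This set contains $e_\alpha$. It is preserved by translations, by non-zero uniform limits, and by multiplication by positive continuous periodic functions.

\begin{lemma}\label{L:cone}
If $h\in\CC$ and $s>0$, then $H_sh$ lies in $\CC$ and has no zeros. If $h,\tilde h\in\CC$ have no zeros, then
\begin{equation}\label{E:angle}
\Bigl|\int h\,\overline{\tilde h}\,\Bigr|\ge\cos(\pi\alpha)\int|h|\,|\tilde h| .
\end{equation}
\end{lemma}

\begin{proof}
The function $W_s(z,z'):=\Im(\overline{H_sh(z)}\,H_sh(z'))$ is a bounded solution of the heat equation in the plane. It is non-negative on the strip $z\le z'\le z+1$ at time zero. Its boundary values are $W_s(z,z)=0$ and $W_s(z,z+1)=\sin(2\pi\alpha)|H_sh(z)|^2$. The latter is non-negative and not identically zero. By the maximum principle, $W_s>0$ inside the strip for $s>0$. This proves the first claim.

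If $h\in\CC$ has no zeros, write $h=|h|\ee^{\ii\varphi}$ with $\varphi$ continuous. As $z'$ runs through $[z,z+1]$, the difference $\varphi(z')-\varphi(z)$ starts at zero and has non-negative sine, so it stays in $[0,\pi]$. Thus $\varphi$ is non-decreasing and gains $2\pi\alpha$ per period. The difference of two such functions is periodic and has oscillation at most $2\pi\alpha$. So $h\overline{\tilde h}$ takes values in a sector of opening $2\pi\alpha<\pi$, which gives \eqref{E:angle}.
\end{proof}

For $s>0$, the function $H_s(e_\alpha\nu)=\lim_{\delta\downarrow0}H_s(e_\alpha H_\delta\nu)$ lies in $\CC$. Hence every $h_k$ lies in $\CC$ and has no zeros. Let $c_k:=\int h_k\bar e_\alpha$. Then $c_0=\theta_0^{\alpha^2}$ and $c_{k+1}=\theta_{k+1}^{\alpha^2}\int w_kh_k\bar e_\alpha$. Since $\|h_{k+1}\|_\infty\le C\|h_k\|_1$, inequality \eqref{E:angle} shows
\begin{equation}\label{E:compar}
\|h_k\|_\infty\asymp\|h_k\|_1\asymp|c_k|\asymp|c_{k+1}|,
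\end{equation}
uniformly in $k$ and $n$.

\subsection{The exponent}
Let $g$ be a fixed point. For every real $\alpha$, formula \eqref{E:T} defines a compact positive definite operator on the $\alpha$-twisted functions. Let $\rho_g(\alpha)$ be its norm. The test function $h:=e_\alpha g$ gives
\begin{equation}\label{E:ray}
\frac{\langle Th,h\rangle_w}{\langle h,h\rangle_w}=\frac{\sum_q\theta^{(q+\alpha)^2}|\widehat{wg}(q)|^2}{\sum_q\theta^{q^2}|\widehat{wg}(q)|^2}\ge\theta^{\alpha^2}.
\end{equation}
Here we used $Tg=g$ in the denominator and then paired $q$ with $-q$. The inequality is strict if $\alpha\ne0$ and $g\ne1$. For $g=1$ and $|\alpha|<1/2$ we have $\rho_g(\alpha)=\theta^{\alpha^2}$.

An eigenfunction $\psi$ for $\rho_g(\alpha)$ obeys $\rho_g(\alpha)|\psi|\le T|\psi|$. The inequality is strict if $\alpha\notin\Z$, since then the argument of $\psi$ is not constant. Integrating against $wg$ and recalling $Tg=g$, we get
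\begin{equation}\label{E:rho1}
\rho_g(\alpha)<1\ \text{ for }\alpha\notin\Z,\qquad\rho_g(\alpha)=1\ \text{ for }\alpha\in\Z .
\end{equation}
For all real $\alpha$ define
\begin{equation}\label{E:kappa}
\kappa(\alpha,\beta):=\begin{cases}4\bc\alpha^2/\beta,&\beta\le\bc,\\-4\log_b\rho_{G_\beta}(\alpha),&\beta>\bc.\end{cases}
\end{equation}

The identity $\|XX^*\|=\|X^*X\|$ for $X:=w^{1/2}H_{t/2}$ shows that $\rho_g(\alpha)$ is the norm of the symmetric matrix
\begin{equation}\label{E:matrix}
\theta^{(q+\alpha)^2/2}\,\hat w(q-\ell)\,\theta^{(\ell+\alpha)^2/2},\qquad q,\ell\in\Z .
\end{equation}
Take $g=G_\beta$. By Theorem~\ref{T:fixed}, this compact operator on $\ell^2(\Z)$ is norm-continuous in $(\alpha,\beta)$. For $\beta>\bc$ it is analytic and has positive entries, so its top eigenvalue is simple and therefore analytic. Together with \eqref{E:ray} and \eqref{E:rho1}, this proves all properties of $\kappa$ stated in Theorem~\ref{T:frac}.

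\begin{lemma}\label{L:psi}
Let $0<\alpha<1/2$. Then $T$ has an eigenfunction $\psi\in\CC$ without zeros whose eigenvalue is $\rho_g(\alpha)$. If $g=G_{\beta/p^2}(p\,\cdot)$, then $-4\log_b\rho_g(\alpha)=\kappa(\alpha/p,\beta/p^2)$.
\end{lemma}

\begin{proof}
By the spectral theorem, $T^je_\alpha/\|T^je_\alpha\|$ converges to an eigenfunction $\psi$ with eigenvalue $\rho:=\lim_j\|T^je_\alpha\|^{1/j}$. The convergence is uniform because $T$ is smoothing. By Lemma~\ref{L:cone}, $\psi$ lies in $\CC$ and has no zeros. For $h\in\CC$ and $j\ge1$, \eqref{E:angle} gives
\[
\|T^jh\|_1\le C|\langle T^jh,\psi\rangle_w|=O(\rho^j).
\]
Since $\CC$ spans a dense subspace, $\rho=\rho_g(\alpha)$. The last claim follows by substituting $z\mapsto pz$ in $\lim_j\|T^je_\alpha\|^{1/j}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{T:frac} and~\ref{T:gen}}

\begin{proposition}\label{P:frac}
If the flow has index $p$, then \eqref{E:fracp} holds for all $\alpha\in(0,1/2)$.
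\end{proposition}

\begin{proof}
Let $n':=\lfloor n/2\rfloor$.

\emph{Case (i).} Put $\rho:=\rho_g(\alpha)$ and $\tilde h_k:=\rho^{-k}h_k(\cdot+z_k)$. By \eqref{E:noncrit},
\begin{equation}\label{E:htilde}
\|\tilde h_{k+1}-\rho^{-1}T\tilde h_k\|_\infty\le\fe_k\|\tilde h_k\|_1 .
\end{equation}
By \eqref{E:angle}, $m_k:=|\langle\tilde h_k,\psi\rangle_w|$ is comparable to $\|\tilde h_k\|_1$. So \eqref{E:htilde} gives $m_{k+1}/m_k=1+\fe_k$. By \eqref{E:compar} this ratio is also bounded below, and $m_0\asymp1$. It follows that $\|\tilde h_k\|_\infty\asymp\|\tilde h_k\|_1\asymp1$.

Now split $\tilde h_k$ into its component in the eigenspace of $\rho$ and the orthogonal remainder. By \eqref{E:htilde}, the first has negligible increments. The second is negligible by \eqref{E:iter}, because $\rho^{-1}T$ has norm less than one on the complement. Hence $\|\tilde h_k-\tilde h_{n'}\|_2=o(1)$. By Lemma~\ref{L:mix}, the expectation in \eqref{E:h} equals
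\[
\rho^{2k}\Bigl[\int|\tilde h_{n'}/g|^2\,\dd\mu_g+o(1)\Bigr].
\]
Since $d(x,y)=b^{(k+1)/2}$, Lemma~\ref{L:psi} turns this into \eqref{E:fracp}.

\emph{Case (ii).} Write $h_k=c_ke_\alpha(1+r_k)$, where $r_k$ is periodic with mean zero. Then
\[
c_{k+1}=\theta_{k+1}^{\alpha^2}m_kc_k,\qquad\text{where now}\quad m_k:=\int w_k(1+r_k).
\]
By \eqref{E:compar}, $r_k$ is uniformly bounded and $|m_k|\asymp1$. Set $u_k:=2(b-1)\Re(\lambda_ke_p)$. By \eqref{E:marg} and $\int g_k=1$ we have $\int g_k^j=1+j(j-1)|\lambda_k|^2+\fe_k$ for $j=b-1,b$. Therefore
\[
w_k=1+u_k+O(\epsilon_k^2)+\fe_k,\qquad\int w_k=1-2(b-1)|\lambda_k|^2+\fe_k ,
\]
and in particular $m_k=1+O(\epsilon_k)+\fe_k$.

Define $J$ on $L^2(\T)$ by $J1:=0$ and $Je_q:=\theta^{q^2+2q\alpha}e_q$ for $q\ne0$. Its norm is $\theta^{1-2\alpha}<1$. The recursion for $h_k$ gives, in $L^2$,
\[
r_{k+1}=m_k^{-1}J\bigl[w_k(1+r_k)\bigr]+\fe_k=J(u_k+r_k)+O\bigl(\epsilon_k\|r_k\|_2+\epsilon_k^2\bigr)+\fe_k .
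\]
One application of \eqref{E:iter} shows $\|r_k\|_2=O(\epsilon_k)+\fe_k$. Since $u_{k+1}-u_k=\fe_k$, a second application shows
\[
r_k=(1-J)^{-1}Ju_k+O(\epsilon_k^2)+\fe_k .
\]
Insert this in $m_k=\int w_k+\int(w_k-1)r_k$ and use $\theta^{p^2}=1/b$. We obtain
\[
m_k=1+(b-1)|\lambda_k|^2\Bigl[\sum_\pm\frac{b-1}{b^{1\pm2\alpha/p}-1}-2\Bigr]+\fe_k=1+\frac{\tau(\alpha/p)}{2A^2}|\lambda_k|^2+\fe_k .
\]
By \eqref{E:marg2}, the logarithm of $|c_k|^2\theta^{-2\alpha^2k}(k+1)^{-\tau(\alpha/p)}$ thus has increments $\tau(\alpha/p)A^{-2}(\xi_k-\xi_{k+1})+\fe_k$. So it is bounded, and it differs from its value at $k=n'$ by $o(1)$. The expectation in \eqref{E:h} is $|c_k|^2(1+o(1))$ by Lemma~\ref{L:mix}, and \eqref{E:fracp} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:frac}]
Combine Theorem~\ref{T:flow}, Proposition~\ref{P:frac} and the discussion after \eqref{E:matrix}.
\end{proof}

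\begin{proof}[Proof of Theorem~\ref{T:gen}]
Let $p(\nu)$ be the index from Theorem~\ref{T:flow}(3). That theorem gives parts (3) and (4). Propositions~\ref{P:cov} and~\ref{P:frac} give the formulas in part (1). Lebesgue measure has index $\infty$. By Theorem~\ref{T:flow}(2) and scaling, the normalized counting measure on $p^{-1}\Z$ has index $p$ when $p^2\le\beta/\bc$.

It remains to prove the ``only if'' in part (2), so let $p(\nu)\ne1$. If $\beta=\bc$, then $p(\nu)=\infty$ and \eqref{E:covp} contradicts \eqref{E:cov}. If $\beta>\bc$, compare $\kappa(\alpha,\beta)$ with $\kappa(\alpha/p,\beta/p^2)$. Both are real-analytic functions of $\alpha\in\R$. At $\alpha=1$ the first vanishes and the second is positive, by \eqref{E:rho1} and \eqref{E:kappa}. So they differ at all but finitely many $\alpha\in(0,1/2)$, and there \eqref{E:fracp} contradicts \eqref{E:frac}.
\end{proof}

\section{Supercritical fixed points}\label{S:6}

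In this section we prove Theorem~\ref{T:fixed}.

\subsection{Preliminary observations}
For a positive function $g$ on $\T$ define
\[
\Phi(g):=\int f\,H_tf,\qquad\text{where}\quad f:=g^b/\|g\|_{b+1}^b .
\]

\begin{lemma}\label{L:lyap}
For $g\in\KK$ we have $\Phi(Rg)\ge\Phi(g)$, with equality only if $Rg=g$. For a profile, every limit point of the flow is a fixed point.
\end{lemma}

\begin{proof}
Let $f$ and $\tilde f$ correspond to $g$ and $Rg$. Both have norm one in $L^{(b+1)/b}$. H\"older's inequality and the Cauchy--Schwarz inequality for the form $\int fH_tf$ give
\[
\Phi(g)\le\|H_tf\|_{b+1}=\int\tilde f\,H_tf\le\Phi(g)^{1/2}\Phi(Rg)^{1/2}.
\]
Equality in the first step forces $H_tf$ to be proportional to $g$, that is, $Rg=g$.

For a profile, $\Phi(g_{k+1})\ge\Phi(Rg_k)-C|t_{k+1}-t|$. As $\Phi$ is bounded on $\KK$, the series $\sum_k[\Phi(Rg_k)-\Phi(g_k)]$ converges. The second claim follows by continuity.
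\end{proof}

For a real continuous $f$ on $\T$, let $S(f)$ be its number of sign changes around $\T$. This is the supremum of the even $N$ for which $f$ takes non-zero values of alternating signs at some points $z_1<\dots<z_N<z_1+1$. It is lower semicontinuous under pointwise convergence. Parts (1) and (2) of the next lemma are classical \cite{Polya,Ang}.

\begin{lemma}\label{L:sturm}
Let $f\not\equiv0$ be real and continuous on $\T$, and let $s>0$.
\begin{enumerate}
\item $H_sf$ has at most $S(f)$ zeros, counted with multiplicity. In particular $S(H_sf)\le S(f)$.
\item If $f=H_s(cf)$ for a positive continuous function $c$, then all zeros of $f$ are simple.
\item If $\int f=0$ and $S(f)\le2$, then $|\hat f(q)|\le5^{|q|}|\hat f(1)|$ for all $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u\in C^1(\T)$ and $a\ne0$. The mean value theorem applied to $\ee^{z/a}u(z)$ gives $S(u+au')\ge S(u)$. Hence $(1-a^2\partial^2)^{-1}$ does not increase $S$. Neither does $H_s=\lim_N(1-\frac s{2N}\partial^2)^{-N}$.

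Suppose the analytic function $H_sf$ has a zero of order $j$ at $z$. By Taylor's formula and the heat equation, $\delta^{-j}H_{s-\delta^2}f(z+\delta y)$ converges as $\delta\downarrow0$ to a non-zero multiple of the Hermite polynomial $\ee^{-\partial^2/2}y^j$. This polynomial has $j$ simple real roots. So $H_{s-\delta^2}f$ changes sign at least $j$ times near $z$. Summing over the zeros proves (1).

(2) The function $f$ is analytic. By (1), its number of zeros with multiplicity is at most $S(cf)=S(f)$, which is at most its number of distinct zeros.

(3) After a translation, $f\ge0$ on an arc $[-a,a]$ and $f\le0$ elsewhere. Then $u:=2[\cos(2\pi z)-\cos(2\pi a)]f$ is non-negative. Therefore
\[
\bigl|\hat f(q+1)+\hat f(q-1)-2\cos(2\pi a)\hat f(q)\bigr|=|\hat u(q)|\le\hat u(0)\le2|\hat f(1)|,
\]
and the claim follows by induction.
\end{proof}

Call a fixed point \emph{principal} if it is even, $g'<0$ on $(0,1/2)$, and $g''$ does not vanish at $0$ or $1/2$.

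\begin{lemma}\label{L:shape}
Every non-constant fixed point is a translate of $z\mapsto G(pz)$, where $p\ge1$ is an integer and $G$ is a principal fixed point at inverse temperature $\beta/p^2$.
\end{lemma}

\begin{proof}
Since $g'=H_t(bwg')$, all zeros of $g'$ are simple. Let $a$ be one of them and set $f(z):=g(a+z)-g(a-z)$. Factoring the difference of $b$-th powers gives $f=H_t(cf)$ with $c>0$. As $f(0)=f'(0)=0$, Lemma~\ref{L:sturm}(2) forces $f\equiv0$. So $g$ is symmetric about each of its critical points.

If $a$ is a maximum and $a'$ is the next critical point, then $g$ has minimal period $2(a'-a)$. This period is $1/p$ for an integer $p$, and $G(z):=g(a+z/p)$ has the stated properties.
\end{proof}

For positive even continuous functions on $\T$, write $f\preceq h$ if $h/f$ is non-increasing on $[0,1/2]$.

\begin{lemma}\label{L:order}
The relation $\preceq$ is preserved by $H_s$, and hence by $R$.
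\end{lemma}

\begin{proof}
Let $f\preceq h$, where we may assume that $h/f$ is not constant. Lemma~\ref{L:sturm}(1) applied to $h-cf$ shows that $H_sh/H_sf$ is unimodal. Being even, it is monotone on $[0,1/2]$. It is not constant, because $H_s$ is injective. So the difference of its values at $0$ and $1/2$ never vanishes. This difference is continuous in $s\ge0$ and positive at $s=0$.
\end{proof}

\subsection{Log-concave Fourier coefficients}
On sequences of Fourier coefficients, $R$ acts as
\[
Fa(q):=\theta^{q^2}\,\frac{a^{*b}(q)}{a^{*b}(0)},
\]
where $a^{*b}$ is the $b$-fold convolution. Let $\LL$ be the set of positive even sequences $a$ on $\Z$ such that $a(0)=1$ and $\theta^{-q^2}a(q)$ is log-concave. For $a\in\LL$ we have
\begin{equation}\label{E:lc}
a(q)\le\theta^{q^2}\qquad\text{and}\qquad a(q)\le a(1)a(q-1)\quad\text{for }q\ge1 .
\end{equation}
The convolution of log-concave sequences is log-concave \cite{KG}, so $F(\LL)\subseteq\LL$.

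Given $a\in\LL$, define
\[
\sK(q,\ell):=\frac{a(\ell)\,a^{*(b-1)}(q-\ell)}{a^{*b}(q)} .
\]
If $X_1,\dots,X_b$ are i.i.d.\ with law proportional to $a$, this is the law of $X_1$ given $X_1+\dots+X_b=q$. By symmetry its mean is $q/b$. For $x,y\in\Z+\frac12$ put
\[
\nabla f(x):=f(x+\tfrac12)-f(x-\tfrac12),\qquad\sM(x,y):=b\sum_{\ell>y}\bigl[\sK(x+\tfrac12,\ell)-\sK(x-\tfrac12,\ell)\bigr].
\]
Summation by parts shows that, whenever $\nabla f$ is bounded,
\begin{equation}\label{E:inter}
\nabla(b\sK f)=\sM\nabla f .
\end{equation}

\begin{lemma}\label{L:kernel}
For $a\in\LL$, the matrix $\sM$ is a Markov kernel with strictly positive entries, and
\begin{equation}\label{E:drift}
\sum_y\sM(x,y)|y|\le\frac{|x|}b+C,
\end{equation}
where $C$ depends only on $b$ and $\theta$.
\end{lemma}

\begin{proof}
Taking $f(\ell)=\ell$ in \eqref{E:inter} shows that the rows of $\sM$ sum to one.

Since $a^{*(b-1)}$ is log-concave, the ratio $\sK(x+\frac12,\ell)/\sK(x-\frac12,\ell)$ is non-decreasing in $\ell$. It is not constant, since the two laws have different means. So the difference $\sK(x+\frac12,\ell)-\sK(x-\frac12,\ell)$ changes sign once, is strictly negative for very negative $\ell$, and is strictly positive for large $\ell$. It sums to zero, so all its upper tail sums are strictly positive.

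The second differences of $\ell\mapsto\log\sK(q,\ell)$ are at most $2\log\theta$. If $\ell_0$ is a mode of $\sK(q,\cdot)$, it follows that $\sK(q,\ell_0\pm j)\le\theta^{j(j-1)}$ for $j\ge0$. Thus $\ell_0$ is within a constant of the mean $q/b$, and $\sK(q,\ell)\le C\ee^{-|\ell-q/b|}$. Using upper tails for $y>x/b$ and lower tails otherwise, we get $\sM(x,y)\le C'\ee^{-|y-x/b|}$. This implies \eqref{E:drift}.
\end{proof}

By Foster's criterion, a strictly positive Markov kernel $\sM$ satisfying \eqref{E:drift} is positive recurrent. Consequently,
\begin{equation}\label{E:erg}
\sM^ju\text{ converges pointwise to a constant for every bounded }u .
\end{equation}

\begin{lemma}\label{L:contr}
Let $a,\tilde a\in\LL$ and suppose that $\nabla\log(\tilde a/a)$ is bounded. Then
\[
\|\nabla\log(F\tilde a/Fa)\|_\infty\le\|\nabla\log(\tilde a/a)\|_\infty .
\]
If in addition $Fa=a$ and $F\tilde a=\tilde a$, then $a=\tilde a$.
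\end{lemma}

\begin{proof}
Let $f:=\log(\tilde a/a)$. For $0\le s\le1$ the sequence $a_s:=a\,\ee^{sf}$ lies in $\LL$. Denote its kernels by $\sK_s$ and $\sM_s$. We have $\partial_s\log a_s^{*b}=b\sK_sf$, so \eqref{E:inter} gives
\[
\nabla\log(F\tilde a/Fa)=\overline\sM\,\nabla f,\qquad\text{where}\quad\overline\sM:=\int_0^1\sM_s\,\dd s .
\]
The kernel $\overline\sM$ has all the properties in Lemma~\ref{L:kernel}, which proves the inequality. If $a$ and $\tilde a$ are fixed, then $\nabla f=\overline\sM\nabla f$, so $\nabla f$ is constant by \eqref{E:erg}. But $\nabla f$ is odd and $f(0)=0$. Hence $f=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:fixed}}

\begin{proof}[Proof of part (1)]
For $0<r\le1$ let $\pi_r$ be the measure with $\hat\pi_r(q)=r^{|q|}$. It is the Poisson kernel for $r<1$ and the unit mass at $0\in\T$ for $r=1$. The coefficients of $H_t\pi_r$ lie in $\LL$. By Lemma~\ref{L:lyap}, each limit point of $\{R^kH_t\pi_r\}_{k\ge0}$ is a fixed point. Let $a$ be its sequence of coefficients. If $a(1)=0$, the limit point is $1$ by \eqref{E:lc}. If $a(1)>0$, then $a=Fa$ is positive everywhere, and so $a\in\LL$.

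\emph{Step 1: any principal fixed point $G$ equals any limit point $g^+$ of $\{R^kH_t\pi_1\}$.} On $[0,1/2]$ we have $-(\log G)'\ge c\sin(2\pi z)$ for some $c>0$, while $|(\log\pi_r)'|\le Cr\sin(2\pi z)$ for $r\le1/2$. For small $r$ and all $N\ge0$ it follows that $\pi_r\preceq G^b\preceq G^b\ee^{N\cos(2\pi z)}$. Applying $H_t$, normalizing and letting $N\to\infty$ gives
\[
H_t\pi_r\preceq G\preceq H_t\pi_1 .
\]
Choose a subsequence along which $R^kH_t\pi_1\to g^+$ and $R^kH_t\pi_r$ converges to some $g^-$. By Lemma~\ref{L:order}, $g^-\preceq G\preceq g^+$.

By Lemma~\ref{L:contr}, the coefficient sequences $a_k^\pm$ of the two orbits satisfy $\|\nabla\log(a_k^-/a_k^+)\|_\infty\le\log(1/r)$ for all $k$. So either $g^-=g^+=1$, or both limits have coefficients in $\LL$ obeying the same bound. In the second case $g^-=g^+$ by Lemma~\ref{L:contr}. In either case $G/g^+$ is constant, and thus $G=g^+$.

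\emph{Step 2: if $\beta\le\bc$, then $g^+=1$.} Suppose $a\in\LL$ is fixed by $F$. Among $b$ integers with sum $1$ at least one is positive. With \eqref{E:lc} this gives
\[
a^{*b}(1)\le b\sum_{\ell\ge1}a(\ell)a^{*(b-1)}(1-\ell)\le b\,a(1)\sum_{\ell\ge0}a(\ell)a^{*(b-1)}(-\ell)<b\,a(1)\,a^{*b}(0).
\]
Hence $a(1)<b\theta a(1)$, which means $\beta>\bc$.

\emph{Step 3: if $\beta>\bc$, a principal fixed point exists.} For $a\in\LL$ we have $Fa(1)\ge b\theta a(1)/a^{*b}(0)$. If $R^kH_t\pi_1$ converged to $1$, its first coefficient would therefore grow geometrically, which is absurd. So some limit point has coefficients in $\LL$. Call it $G_\beta$. It has minimal period $1$ and its maximum is at $0$, so it is principal by Lemma~\ref{L:shape}.

Thus there is no principal fixed point for $\beta\le\bc$ and exactly one for $\beta>\bc$. Lemma~\ref{L:shape} and scaling complete the proof.
\end{proof}

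\begin{proof}[Proof of part (2)]
First let $g=G_\beta$ and $a:=\hat g\in\LL$. If $\hat h=af$, then $Fa=a$ gives $\widehat{Th}=a\,\sK f$. Let $h$ be a trigonometric polynomial and put $f_j:=(b\sK)^jf$. By \eqref{E:inter} and \eqref{E:erg}, $\nabla f_j=\sM^j\nabla f$ stays bounded and converges pointwise to a constant $c$. By dominated convergence, $a(q)[f_j(q)-f_j(0)]\to c\,q\,a(q)$ in $\ell^2(\Z)$. In other words,
\[
(bT)^jh-f_j(0)g\longrightarrow\frac c{2\pi\ii}\,g'\qquad\text{in }L^2 .
\]
Let $\psi$ be an eigenfunction of $bT$ orthogonal to $g$ and $g'$, with eigenvalue $\omega$. Then $\omega^j\langle h,\psi\rangle_w\to0$ for all trigonometric polynomials $h$, so $\omega<1$. As $T$ is compact and positive, both claims follow for $g=G_\beta$.

Now let $g=G_{\beta/p^2}(p\,\cdot)$ and let $N$ be the real kernel of $bT-1$. By Lemma~\ref{L:sturm}(2), the map $h\mapsto(h(z),h'(z))$ is injective on $N$ for every $z$. So $\dim N\le2$. Suppose that $N$ contains some $h\ne0$ orthogonal to $g'$. Then the Wronskian $hg''-h'g'$ never vanishes. Translation by $1/p$ is an isometry of $N$ that fixes $g'$, so it maps $h$ to $\pm h$. The sign is $+$, because the Wronskian has constant sign. Then $h(\cdot/p)$ is $1$-periodic, which contradicts the previous paragraph at $\beta/p^2$.
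\end{proof}

The derivative of $R$ at a fixed point $g$ is
\[
Dy=bTy-g\int bTy .
\]
Let $\Pi$ be the orthogonal projection of $L^2(w)$ onto the complement of $\{g,g'\}$. Then
\begin{equation}\label{E:PiD}
\Pi D=bT\,\Pi .
\end{equation}
The same identity holds for the projection onto the complement of $g$ alone.

\begin{proof}[Proof of part (3)]
The map $(s,g)\mapsto R_sg$ is real-analytic on positive even $C^2$ functions, and $D$ is compact. Suppose $Dy=y$ at $G_\beta$, with $y$ even. Then $\int y=0$, and $\Pi y=0$ by \eqref{E:PiD} and part (2). Hence $y=0$. The analytic implicit function theorem now gives a local branch of even fixed points with $\hat g(1)>0$. By part (1), this branch is $G_\beta$.

As $\beta\downarrow\bc$, the functions $G_\beta$ stay in a compact subset of $C^2(\T)$. Each limit point is a fixed point at $\bc$ and so equals $1$.
\end{proof}

\section{Convergence proofs}\label{S:7}

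In this section we prove Theorem~\ref{T:flow}. Write $\delta_k:=|t_{k+1}-t|$. For a fixed point $g$, let $\OO_g$ be the set of its translates. Unless stated otherwise, norms and distances are those of $L^2(\T)$.

\subsection{Approach to a fixed point}

\begin{lemma}\label{L:approach}
\textup{(1)} For a profile and any $\nu$, there is a fixed point $g$ with $\dist(g_k,\OO_g)\to0$.

\textup{(2)} If $\beta\le\bc$, then $g_k=1+o(1)$ uniformly in $\nu$, also when the $\sigma_k^2$ depend on $n$.
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{L:lyap} and compactness, $g_k$ approaches the set of fixed points and $g_{k+1}-g_k\to0$. By Theorem~\ref{T:fixed}, that set is a finite disjoint union of compact sets $\OO_g$.

(2) By (1), $R^jg\to1$ for each $g\in\KK$. So $\Phi\circ R^j$ increases to $\Phi(1)$, uniformly on $\KK$ by Dini's theorem. By Lemma~\ref{L:lyap}, the constant $1$ is the only maximizer of $\Phi$ on $\KK$. Hence $R^j\to1$ uniformly on $\KK$. It remains to note that $g_k-R^jg_{k-j}=o(1)$ for each fixed $j$, uniformly in $\nu$.
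\end{proof}

To turn convergence into summability we use a standard estimate. Let $L\ge0$ be a bounded self-adjoint operator on a Hilbert space, with $1$ not in its spectrum. Then for any vectors $y_m,\dots,y_N$,
\begin{equation}\label{E:hyp}
\sum_{k=m}^N\|y_k\|\le C_L\Bigl(\|y_m\|+\|y_N\|+\sum_{k=m}^{N-1}\|y_{k+1}-Ly_k\|\Bigr).
\end{equation}
To see this, solve the recursion forward from $m$ on the spectral subspace below $1$, solve it backward from $N$ on the subspace above $1$, and sum the geometric series.

\begin{lemma}\label{L:nondeg}
Let $g$ be a fixed point, and exclude the case that $g=1$ and $\beta/\bc$ is the square of an integer. If $x_k:=\dist(g_k,\OO_g)$ is $o(1)$, then \eqref{E:noncrit} holds.
\end{lemma}

\begin{proof}
If $g=1$, set $z_k:=0$. Otherwise let $1/p$ be the minimal period of $g$, and choose minimizers $z_k$ of $z\mapsto\|g_k(\cdot+z)-g\|$ with $|z_{k+1}-z_k|\le1/(2p)$. Put $y_k:=g_k(\cdot+z_k)-g$. Then $\|y_k\|=x_k$ and $\int y_k=\int y_kg'=0$. The last two conditions define a closed complement of the kernel of $\Pi$, so $\|\Pi y_k\|_w\asymp x_k$.

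Since $H_s$ maps $L^1$ to $C^2$, Taylor expansion gives
\[
y^\sharp:=g_{k+1}(\cdot+z_k)-g=Dy_k+O(x_k^2+\delta_k)=O(x_k+\delta_k)\qquad\text{in }C^2(\T).
\]
With $\Delta z:=z_{k+1}-z_k$ we have $y_{k+1}=y^\sharp(\cdot+\Delta z)+g(\cdot+\Delta z)-g$. Also $\|y_{k+1}\|\le\|y^\sharp\|$, so $\|g(\cdot+\Delta z)-g\|\le2\|y^\sharp\|$. It follows that
\begin{equation}\label{E:shift}
|\Delta z|+\|y_{k+1}\|_{C^2}=O(x_k+\delta_k),
\end{equation}
and then that $y_{k+1}=Dy_k+\Delta z\,g'+O(x_k^2+\delta_k)$. By \eqref{E:PiD},
\begin{equation}\label{E:lin}
\Pi y_{k+1}=bT\,\Pi y_k+O(x_k^2+\delta_k).
\end{equation}
So far we have not used $x_k=o(1)$, and the constants do not depend on $\nu$.

On the range of $\Pi$, the number $1$ is not in the spectrum of $bT$. For $g\ne1$ this is Theorem~\ref{T:fixed}(2), and for $g=1$ the eigenvalues are $b\theta^{q^2}$. Apply \eqref{E:hyp} to $\Pi y_k$ on $[m,n-m]$. For large $m$ the terms $x_k^2$ are absorbed by the left-hand side, and we get $x_k=\fe_k$. Now \eqref{E:shift} gives \eqref{E:noncrit}.
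\end{proof}

\subsection{The marginal case}
In this subsection $\beta=p^2\bc$ and $\lambda_k:=\hat g_k(p)$.

\begin{lemma}\label{L:marg}
Suppose that $\nu$ is not Lebesgue measure and that $g_k=1+o(1)$. Suppose also that $\|g_k-1\|\le C|\lambda_k|$ whenever $\min\{k,n-k\}$ is large enough. Then the flow has index $p$.
\end{lemma}

\begin{proof}
All estimates below are for $m\le k\le n-m$ with $m$ large and fixed. The remaining $k$ contribute only negligible terms. Let $B:=\frac{b-1}{2(b^3-1)}$ and write
\[
g_k=f_k+y_k,\qquad\text{where}\quad f_k:=1+2\Re\bigl(\lambda_ke_p+B\lambda_k^2e_{2p}\bigr).
\]
Then $y_k$ lies in $\mathcal H:=\{1,e_p,e_{-p}\}^\perp$ and $\|y_k\|=O(|\lambda_k|)$. Hence, in $L^1$,
\[
\frac{g_k^b}{\int g_k^b}=\frac{f_k^b}{\int f_k^b}+by_k+O\bigl(|\lambda_k|\,\|y_k\|\bigr).
\]
The $p$-th Fourier coefficient of $f_k^b/\int f_k^b$ is
\[
b\lambda_k\Bigl[1-\Bigl(b(b-1)-\tbinom{b-1}2-(b-1)B\Bigr)|\lambda_k|^2+O(|\lambda_k|^3)\Bigr],
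\]
and the inner parenthesis equals $1/(2A^2)$. The projection of $f_k^b/\int f_k^b$ on $\mathcal H$ is
\[
2\bigl(bB+\tbinom b2\bigr)\Re(\lambda_k^2e_{2p})+O(|\lambda_k|^3),
\]
and $bB+\binom b2=b^4B$. We now apply $H_{t_{k+1}}$ and use $\theta^{p^2}=1/b$. This gives
\begin{align}
\lambda_{k+1}&=\lambda_k\Bigl[1-\frac{|\lambda_k|^2}{2A^2}+O\bigl(|\lambda_k|^3+\|y_k\|+\delta_k\bigr)\Bigr],\label{E:lam}\\
y_{k+1}&=bH_ty_k+O\bigl(|\lambda_k|\,\|y_k\|+|\lambda_k|^3+\delta_k\bigr).\label{E:y}
\end{align}

Let $X$ and $Y$ be the sums of $|\lambda_k|^3$ and $\|y_k\|$ over $j\le k\le n-j$. Taking absolute values in \eqref{E:lam} and telescoping gives $X\le\eta_j(1+X+Y)$, where $\eta_j\to0$ as $j\to\infty$, uniformly in $n$. On $\mathcal H$ the number $1$ is not in the spectrum of $bH_t$. So \eqref{E:hyp} and \eqref{E:y} give $Y\le CX+\eta_j(1+Y)$. Together these bounds show that $|\lambda_k|^3$ and $\|y_k\|$ are negligible.

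Thus \eqref{E:lam} gives $\lambda_{k+1}-\lambda_k=\fe_k$ and
\begin{equation}\label{E:log}
\log|\lambda_k|^2-\log|\lambda_{k+1}|^2=A^{-2}|\lambda_k|^2+\fe_k .
\end{equation}
Here $\lambda_k\ne0$, because $g_k\ne1$ by injectivity. By compactness of the range of $(t_0,\dots,t_m)$, the number $|\lambda_m|$ is even bounded below uniformly in $n$. For $\omega_k:=A^2|\lambda_k|^{-2}$, relation \eqref{E:log} reads $\omega_{k+1}=(\omega_k+1)\ee^{\fe_k}$. Therefore
\[
\omega_k=\omega_m\ee^{\fe_m+\dots+\fe_{k-1}}+\sum_{j=m}^{k-1}\ee^{\fe_j+\dots+\fe_{k-1}}=(k+1)\,\ee^{o(1)} .
\]
So $\lambda_k=O(\epsilon_k)$, and \eqref{E:log} gives \eqref{E:marg2} with $\xi_k:=A^2\log((k+1)/\omega_k)$. Finally, $g_{k+1}=1+bH_{t_{k+1}}(g_k-1)+O(\|g_k-1\|^2)$ in $C^2(\T)$, which gives the first relation in \eqref{E:marg}.
\end{proof}

Let $x_k^+$, $x_k^0$ and $x_k^-$ be the norms of the parts of $g_k$ with frequencies $0<|q|<p$, $|q|=p$ and $|q|>p$. Let $x_k$ be their sum. If $g_k=1+o(1)$, the last expansion in the preceding proof gives, for some $\varrho<1$,
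\begin{equation}\label{E:modes}
x_{k+1}^+\ge\varrho^{-1}x_k^+-o(1)x_k,\qquad|x_{k+1}^0-x_k^0|\le o(1)x_k,\qquad x_{k+1}^-\le\varrho x_k^-+o(1)x_k .
\end{equation}

\begin{lemma}\label{L:dich}
For a profile with $g_k\to1$, one of two cases occurs. Either $x_k^0>x_k^-$ for all large $k$ and the flow has index $p$, or the flow has index $\infty$.
\end{lemma}

\begin{proof}
By \eqref{E:modes}, if $x_k^+>x_k^0+x_k^-$ at a large time $k$, then this inequality persists and $x_k^+$ grows geometrically. That is impossible, so $x_k\le2(x_k^0+x_k^-)$ for all large $k$. By \eqref{E:modes} again, if $x_k^0>x_k^-$ at a large time, then this inequality persists. In that case $x_k\le4x_k^0$ and Lemma~\ref{L:marg} applies. Otherwise $x_k\le4x_k^-$ for all large $k$, and $x_k^-$ decays geometrically.
\end{proof}

Lemmas~\ref{L:approach}, \ref{L:nondeg} and~\ref{L:dich} show that, for a profile, every flow has an index and converges to a fixed point. If the index is not $1$, the limit is $1/p$-periodic for some $p\ge2$.

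\subsection{Criteria for index one}
From now on $\beta\ge\bc$. In the next two lemmas we fix a profile.

\begin{lemma}\label{L:pos}
Under Assumption~\ref{A:2}(a), the flow has index $1$.
\end{lemma}

\begin{proof}
All $\hat g_k$ are non-negative. The support of $\hat g_k$ is the $b^k$-fold sumset of the support of $\hat\nu$. The latter is symmetric, contains $0$ and generates $\Z$. So for each $q$ we have $\hat g_k(q)>0$ for all large $k$. Suppose that the index is not $1$.

If $\beta=\bc$, the index is $\infty$. Then $\hat g_{k+1}(1)\ge b\theta_{k+1}\hat g_k(1)/\int g_k^b=\ee^{\fe_k}\hat g_k(1)$, which contradicts $g_k\to1$.

If $\beta>\bc$, let $g:=\lim g_k$ be $1/p$-periodic with $p\ge2$, and put $I:=1+p\Z$. In the convolution that gives $\hat g_{k+1}(q)$ for $q\in I$, keep only the terms with exactly one frequency outside $p\Z$. This yields
\[
\hat g_{k+1}(q)\ge\sum_{\ell\in I}N_k(q,\ell)\hat g_k(\ell),\qquad\text{where}\quad0\le N_k(q,\ell)\to N(q,\ell):=b\theta^{q^2}\hat w(q-\ell).
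\]
A diagonal conjugation turns $N$ into the symmetric matrix $b\theta^{q^2/2}\hat w(q-\ell)\theta^{\ell^2/2}$ on $\ell^2(I)$. As in \eqref{E:matrix}, its norm is that of $bT$ on the functions with frequencies in $I$. One such function is $e_1g$, so by \eqref{E:ray} the norm is at least $b\theta>1$.

Hence some finite principal block of $N$ has a non-negative left eigenvector $v$ with eigenvalue larger than one. On this block $N_k\ge(1-o(1))N$. So $\sum_qv(q)\hat g_k(q)$ grows geometrically, which is impossible.
\end{proof}

\begin{lemma}\label{L:trans}
Let $\tilde\nu=f\nu$, where $f\ge0$ is unimodal and not $\nu$-a.e.\ constant. Then the flow from $\nu$ or the flow from $\tilde\nu$ has index $1$.
\end{lemma}

\begin{proof}
Denote the flows by $g_k$ and $\tilde g_k$, and put $\eta_k:=\tilde g_k-g_k$. By injectivity, $\eta_k\ne0$. We claim that
\begin{equation}\label{E:two-signs}
S(\tilde g_k-cg_k)\le2\qquad\text{for all }c\in\R\text{ and }k\ge0 .
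\end{equation}
For $k=0$ this follows from Lemma~\ref{L:sturm}(1), since $\tilde g_0-cg_0=\lim_{\delta\downarrow0}H_{t_0}((f-c)H_\delta\nu)$. The property is preserved by taking $b$-th powers, by normalizing and by applying $H_s$, which proves the claim. In particular, $\eta_{k+1}$ is $H_{t_{k+1}}$ applied to a function with mean zero and at most two sign changes. By Lemma~\ref{L:sturm}(3),
\begin{equation}\label{E:first}
\|\eta_k\|_{C^2}\le C|\hat\eta_k(1)|,\qquad k\ge1 .
\end{equation}
Suppose that neither index is $1$. Then both limits have vanishing first Fourier coefficient. By \eqref{E:first}, $\eta_k\to0$, so the two flows have the same limit $g$.

If $g=1$, then \eqref{E:flow} and \eqref{E:first} give
\[
|\hat\eta_{k+1}(1)|\ge\bigl(b\theta_{k+1}-C\|g_k-1\|-C\|\tilde g_k-1\|\bigr)|\hat\eta_k(1)| .
\]
For $\beta>\bc$ the prefactor tends to $b\theta>1$. For $\beta=\bc$ both indices are $\infty$ and the prefactor is $1+\fe_k$. Either way this contradicts $\eta_k\to0$.

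Now let $g$ have minimal period $1/p$ with $p\ge2$, so that $S(g')=2p\ge4$. Choose $k_i\to\infty$ with $\|\eta_{k_i}\|=\max_{k\ge k_i}\|\eta_k\|$. By \eqref{E:first} we may assume that $\eta_{k_i}/\|\eta_{k_i}\|$ converges uniformly to some $\eta\ne0$ with mean zero. Since $\eta_{k+1}=D\eta_k+o(\|\eta_k\|)$, we have $\|D^j\eta\|\le1$ for all $j$.

Let $h=\eta-cg$ be the component of $\eta$ orthogonal to $g$ in $L^2(w)$. Then $h\ne0$, and $S(h)\le2$ by \eqref{E:two-signs}. By the remark after \eqref{E:PiD}, $(bT)^jh$ is bounded in $j$. So $T^jh/\|T^jh\|$ converges uniformly to an eigenfunction $\psi$ of $bT$ with $S(\psi)\le2$ and eigenvalue $\omega\in(0,1]$.

If $\omega=1$, then $\psi$ is a multiple of $g'$ by Theorem~\ref{T:fixed}(2), which contradicts $S(g')\ge4$. Suppose $\omega<1$. The zeros of $\psi$ are simple by Lemma~\ref{L:sturm}(2), so $S(\psi+\delta g')\le2$ for small $\delta>0$. But $(bT)^j(\psi+\delta g')\to\delta g'$ and $T$ does not increase $S$. This again contradicts $S(g')\ge4$.
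\end{proof}

The last lemma shows that index one is stable. Here the $\sigma_k^2$ may depend on $n$.

\begin{lemma}\label{L:trap}
There are an open set $\UU\subseteq C(\T)$ and an integer $m$, both independent of $\nu$, with the following properties.
\begin{enumerate}
\item For any profile, a flow of index $1$ lies in $\UU$ at all large times.
\item If $g_j\in\UU$ for some $j\ge m$, then $\hat g_k(1)\ne0$ for $j\le k\le n-m$.
\item If there is $m_1$ such that, for all large $n$, the flow visits $\UU$ at some time in $[m,m_1]$, then the flow has index $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta>\bc$ and $g:=G_\beta$, and use the notation from the proof of Lemma~\ref{L:nondeg}. By \eqref{E:lin} and Theorem~\ref{T:fixed}(2), there are $\varrho<1$ and $r>0$ such that
\[
\|\Pi y_k\|_w\le r\quad\Longrightarrow\quad\|\Pi y_{k+1}\|_w\le\varrho\|\Pi y_k\|_w+C\delta_k .
\]
Take $r$ so small that the inequality on the left also implies $x_k<\hat g(1)$, and hence $\hat g_k(1)\ne0$. For large $m$ that inequality passes from $k$ to $k+1$ whenever $m\le k<n-m$. Let $\UU$ be a neighborhood of $\OO_g$ on which it holds. Then (1) and (2) are clear. In (3) we get $x_k=o(1)$ from \eqref{E:iter}, and Lemma~\ref{L:nondeg} applies.

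Let $\beta=\bc$, so that $p=1$ and $x_k^+=0$. Define $\UU$ by the inequality $x^0>x^-$. Then (1) follows from Lemma~\ref{L:dich}. By Lemma~\ref{L:approach}(2), \eqref{E:modes} holds uniformly in $\nu$. So for large $m$ the inequality $x_k^0>x_k^-$ passes from $k$ to $k+1$ whenever $m\le k<n-m$. This gives (2), and Lemma~\ref{L:marg} gives (3).
\end{proof}

\subsection{Proof of Theorem~\ref{T:flow}}

\begin{proof}
Part (1) follows from Lemmas~\ref{L:approach}(2) and~\ref{L:nondeg}.

For part (2), note first that the flow from $\nu$ has index $1$ for every profile. Under Assumption~\ref{A:2}(a) this is Lemma~\ref{L:pos}. Under Assumption~\ref{A:2}(b) it follows from Lemma~\ref{L:trans}, because Lebesgue measure has index $\infty$. Now suppose that the hypothesis of Lemma~\ref{L:trap}(3) fails. Then there are $n_j\ge j$ such that the flow with $n=n_j$ avoids $\UU$ during $[m,j]$. Along a subsequence each $\sigma_k^2$ converges, and the limit is a profile by Assumption~\ref{A:1}. Since $\UU$ is open, the flow for this profile avoids $\UU$ at all times $k\ge m$. This contradicts Lemma~\ref{L:trap}(1).

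For part (3), the existence of the index was noted after Lemma~\ref{L:dich}. Let $\beta\ge\bc$. Each $g_k$ depends continuously on $\nu$ in the weak topology, so $\{\nu\colon p(\nu)=1\}$ is open by Lemma~\ref{L:trap}. For $s\ne s'$ the measures $\ee^{sf}\nu$ and $\ee^{s'f}\nu$ have the unimodal ratio $\ee^{(s'-s)f}$. By Lemma~\ref{L:trans}, at most one value of $s$ is exceptional. This also gives density. Indeed, we can take $f$ to be $\cos(2\pi z)$ or $\sin(2\pi z)$ unless $\nu$ is a point mass on $\T$, and a point mass has index $1$ by Lemma~\ref{L:pos} and a translation.

Finally, consider for $s\in[-1,1]$ the positive even densities
\[
1+\tfrac14\bigl[s\cos(2\pi z)+(1-s^2)\bigl(\cos(4\pi z)+\cos(6\pi z)\bigr)\bigr].
\]
Each has minimal period $1$. For every $k$, the real number $\hat g_k(1)$ is continuous in $s$. It is positive at $s=1$ and, by a translation through $1/2$, negative at $s=-1$. So it vanishes at some $s_k$. Let $s_\infty$ be a limit point of $\{s_k\}$. If the index at $s_\infty$ were $1$, then Lemma~\ref{L:trap}(1) and (2) would give $j$ such that $\hat g_k(1)\ne0$ for all $k\ge j$ and all $s$ near $s_\infty$. This is false, so the index at $s_\infty$ is not $1$.
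\end{proof}

\begin{thebibliography}{99}

\bibitem{Ang} S.~Angenent, The zero set of a solution of a parabolic equation, \emph{J. Reine Angew. Math.} \textbf{390} (1988), 79--96.

\bibitem{BGN} G.~Benfatto, G.~Gallavotti and F.~Nicol\`o, The dipole phase in the two-dimensional hierarchical Coulomb gas: analyticity and correlations decay, \emph{Commun. Math. Phys.} \textbf{106} (1986), 277--288.

\bibitem{BR} G.~Benfatto and J.~Renn, Nontrivial fixed points and screening in the hierarchical two-dimensional Coulomb gas, \emph{J. Stat. Phys.} \textbf{67} (1992), 957--980.

\bibitem{BH0} M.~Biskup and H.~Huang, A limit law for the maximum of subcritical DG-model on a hierarchical lattice, preprint (2023).

\bibitem{BH} M.~Biskup and H.~Huang, Phase transition and critical behavior in hierarchical integer-valued Gaussian and Coulomb gas models, arXiv:2412.08964.

\bibitem{Boyd} D.W.~Boyd, The power method for $\ell^p$ norms, \emph{Linear Algebra Appl.} \textbf{9} (1974), 95--101.

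\bibitem{CM} X.-Y.~Chen and H.~Matano, Convergence, asymptotic periodicity, and finite-point blow-up in one-dimensional semilinear heat equations, \emph{J. Differential Equations} \textbf{78} (1989), 160--190.

\bibitem{Efron} B.~Efron, Increasing properties of P\'olya frequency functions, \emph{Ann. Math. Statist.} \textbf{36} (1965), 272--279.

\bibitem{FP} J.~Fr\"ohlich and Y.M.~Park, Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems, \emph{Commun. Math. Phys.} \textbf{59} (1978), 235--266.

\bibitem{FS} J.~Fr\"ohlich and T.~Spencer, The Kosterlitz--Thouless transition in two-dimensional Abelian spin systems and the Coulomb gas, \emph{Commun. Math. Phys.} \textbf{81} (1981), 527--602.

\bibitem{GM} L.F.~Guidi and D.H.U.~Marchetti, Renormalization group flow of the two-dimensional hierarchical Coulomb gas, \emph{Commun. Math. Phys.} \textbf{219} (2001), 671--702.

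\bibitem{Henry} D.B.~Henry, Some infinite-dimensional Morse--Smale systems defined by parabolic partial differential equations, \emph{J. Differential Equations} \textbf{59} (1985), 165--205.

\bibitem{KG} J.~Keilson and H.~Gerber, Some results for discrete unimodality, \emph{J. Amer. Statist. Assoc.} \textbf{66} (1971), 386--389.

\bibitem{LT} P.~Lammers and F.~Toninelli, Height function localisation on trees, arXiv:2208.12949.

\bibitem{MP} D.H.U.~Marchetti and J.F.~Perez, The Kosterlitz--Thouless phase transition in two-dimensional hierarchical Coulomb gases, \emph{J. Stat. Phys.} \textbf{55} (1989), 141--156.

\bibitem{MZ} F.~Merle and H.~Zaag, Optimal estimates for blowup rate and behavior for nonlinear heat equations, \emph{Comm. Pure Appl. Math.} \textbf{51} (1998), 139--196.

\bibitem{PS} R.~Pemantle and J.E.~Steif, Robust phase transitions for Heisenberg and other models on general trees, \emph{Ann. Probab.} \textbf{27} (1999), 876--912.

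\bibitem{Polya} G.~P\'olya, Qualitatives \"uber W\"armeausgleich, \emph{Z. Angew. Math. Mech.} \textbf{13} (1933), 125--128.

\bibitem{RS} O.~Regev and N.~Stephens-Davidowitz, An inequality for Gaussians on lattices, \emph{SIAM J. Discrete Math.} \textbf{31} (2017), 749--757.

\bibitem{Rugh} H.H.~Rugh, Cones and gauges in complex spaces: spectral gaps and complex Perron--Frobenius theory, \emph{Ann. of Math.} \textbf{171} (2010), 1707--1752.

\end{thebibliography}

\end{document}
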